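\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\oo}{\mathbb{O}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\sr}{\mathcal{SR}}
\newcommand{\reg}{\mathrm{Reg}}
\newcommand{\stem}{\mathrm{Stem}}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\hO}{\widehat{\Omega}}
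\newcommand{\ev}{\varepsilon}

\title{\bf Optimal domains for the representation\\ of $T$-regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the $T$-regular functions of Ghiloni and Stoppato over any alternative real $*$-algebra, for any list of steps $T$ and on any domain. We find the exact set of points at which all of them are real analytic. We also give topological conditions on the domain that are necessary and sufficient for the Identity Principle and for the Representation Formula, both local and global. Neither associativity, nor symmetry of the domain, nor contact with the mirror is required.
\end{abstract}


\section{Introduction}\label{sec:introduction}

This paper has two goals. The first is to find exactly where a $T$-regular function is forced to be real analytic. The second is to find exactly on which domains all $T$-regular functions obey the Representation Formula. We pursue both for every alternative real $*$-algebra $A$ and every list of steps $T=(t_0,\ldots,t_\tau)$.

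Ghiloni and Stoppato introduced $T$-regularity in~\cite{notion}, as a common generalization of monogenicity and slice regularity. For $A=\hh$ and $T=(1,3)$, they proved in~\cite[\S4.4]{notion} that every $T$-regular function on a $T$-symmetric $T$-slice domain satisfies a Representation Formula, is strongly $T$-regular and is real analytic. In~\cite[Theorem 7.7]{theory} they extended this to all $T$, for associative $A$. The case $\tau=1$ was treated independently by Xu and Sabadini over Clifford algebras~\cite{xs}, and later by Huo, Sabadini and Xu over alternative algebras~\cite[Theorem 2.18]{hsx}. All these theorems assume the domain to be symmetric and to meet the mirror.

More is known for slice-regular functions, which correspond to $t_0=0,\tau=1$. Over $\hh$, the Representation Formula can fail on a non-symmetric slice domain~\cite{douren,drs}, but it always holds locally~\cite{local}. A version along paths holds in the slice topology~\cite{drs,cones}. The work~\cite{beyond} introduced \emph{speared} and \emph{hinged} quaternionic domains, and proved these conditions sufficient for a semi-global and a global formula, respectively. A sufficient condition of a similar kind for octonionic slice Fueter-regular functions appears in~\cite{drzy}.

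Section~\ref{sec:components} presents the geometric fact behind our results. Distinct slices meet along the \emph{walls}, which are larger than the mirror when $\tau\geq2$. Chains of slices then divide every open set into \emph{$T$-components}. Section~\ref{sec:affine} contains the algebraic tools. They involve left multiplications only, so that associativity plays no role.

Section~\ref{sec:local} reaches the first goal. By Theorem~\ref{thm:analyticity}, all $T$-regular functions are real analytic on the $T$-components that meet every wall, while a single $T$-regular function is discontinuous at all remaining points. By Theorem~\ref{thm:connected}, automatic continuity, automatic analyticity, the Identity Principle and local representation are each equivalent to the domain having only one $T$-component. This covers all $T$-slice domains, and analyticity in this generality appears to be new already for $(1,3)$-regular functions. Theorem~\ref{thm:symmetric} shows that, on a $T$-symmetric domain, all $T$-regular functions are strongly $T$-regular if, and only if, the domain meets every wall. It contains the cited theorems of~\cite{notion,theory,xs,hsx}. It adds nonassociative algebras with any number of steps and, even over Clifford algebras, domains that miss the mirror.

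Section~\ref{sec:global} reaches the second goal. Theorem~\ref{thm:correspondence} identifies $T$-regular functions with the equivariant solutions of an elliptic system on a Riemann domain. Theorem~\ref{thm:global} deduces that the global formula holds exactly on \emph{$T$-hinged} domains. This notion is modelled on~\cite{beyond}, and Riemann domains were used in slice analysis in~\cite{douren}. To our knowledge, the necessity of such a condition is new even for quaternionic slice-regular functions.


\section{Slices, walls and $T$-components}\label{sec:components}

\subsection{$T$-regular functions}

We recall the setting of~\cite{notion}, in slightly different notation. Let $A$ be a finite-dimensional alternative real $*$-algebra with $1\neq0$. Let $M\subseteq A$ be a subspace with a hypercomplex basis $(v_0,\ldots,v_n)$, $n\geq1$. This means that $v_0=1$ and that $v_1,\ldots,v_n$ anticommute and satisfy $v_s^c=-v_s$, $v_s^2=-1$. We declare this basis orthonormal. Fix $T=(t_0,\ldots,t_\tau)$ with $0\leq t_0<\ldots<t_\tau=n$ and set
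\[V_0:=\Span(v_0,\ldots,v_{t_0}),\qquad V_h:=\Span(v_{t_{h-1}+1},\ldots,v_{t_h})\quad(1\leq h\leq\tau).\]
The space $V_0$ is the \emph{mirror}. We write $x=x^0+\ldots+x^\tau$ for the corresponding decomposition of $x\in M$. From now on, $h,k$ range over $\{1,\ldots,\tau\}$ and $H$ ranges over the subsets of $\{1,\ldots,\tau\}$.

Let $\s_h$ be the unit sphere of $V_h$ and let $\torus:=\s_1\times\ldots\times\s_\tau$, a single point if $\tau=0$. For $J\in\torus$ and $u\in\s_h$, we denote by $J[h,u]$ the result of replacing $J_h$ with $u$. Let $P:=V_0\times\rr^\tau$, with points $p=(\alpha,\beta)$, where $\alpha=\sum_{s=0}^{t_0}x_sv_s$. We define
\[\Phi:P\times\torus\to M,\qquad\Phi(p,J):=\alpha+\beta_1J_1+\ldots+\beta_\tau J_\tau\,.\]
The group $G:=\{\pm1\}^\tau$ acts by $gp:=(\alpha,g_1\beta_1,\ldots,g_\tau\beta_\tau)$ and $gJ:=(g_1J_1,\ldots,g_\tau J_\tau)$, so that $\Phi(gp,gJ)=\Phi(p,J)$. For an open set $\Omega\subseteq M$ and a function $f:\Omega\to A$, we set
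\[\hO:=\Phi^{-1}(\Omega),\qquad D_J:=\{p\in P:(p,J)\in\hO\},\qquad f_J(p):=f(\Phi(p,J))\,.\]
The \emph{slice} $\Omega_J:=\Phi(D_J\times\{J\})$ is an isometric copy of $D_J$. A \emph{domain} is a nonempty connected open set. It is a \emph{$T$-slice domain} if it meets the mirror and all its slices are connected.

\begin{definition}[\cite{notion}]
A function $f:\Omega\to A$ is \emph{$T$-regular}, in symbols $f\in\reg_T(\Omega,A)$, if for each $J\in\torus$ the function $f_J:D_J\to A$ is $\mathscr{C}^1$ and is annihilated by
\[\debar_J:=\partial_{x_0}+\sum_{s=1}^{t_0}v_s\partial_{x_s}+\sum_{h=1}^\tau J_h\partial_{\beta_h}\,.\]
\end{definition}

No continuity in $J$ is assumed. \emph{Throughout the paper, an element of $M$ used as a left factor stands for the operator of left multiplication on $A$, and a product of such factors is a composition.} Thus $uwa$ means $u(wa)$. For $u\in\Span(v_1,\ldots,v_n)$, alternativity gives $u(ua)=-\Vert u\Vert^2a$. Polarizing, we find the well-known operator identity (cf.~\cite[\S2.1]{dunkl})
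\begin{equation}\label{eq:clifford}
uw+wu=-2\langle u,w\rangle\qquad\text{for }u,w\in\Span(v_1,\ldots,v_n)\,.
\end{equation}
In particular, each such $u\neq0$ has inverse $-u/\Vert u\Vert^2$.

\begin{lemma}\label{lem:monogenic}
Let $U\subseteq P$ be a domain and let $\phi\in\mathscr{C}^1(U,A)$ satisfy $\debar_J\phi=0$. Then $\phi$ is real analytic. If $\phi$ vanishes on a nonempty relatively open subset of $U\cap\{\beta_h=0\}$, then $\phi\equiv0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:clifford}, $(2\partial_{x_0}-\debar_J)\debar_J$ is the Laplacian of $P$. So $\phi$ is harmonic as a distribution, hence real analytic by Weyl's lemma. The equation can be written $\partial_{\beta_h}\phi=\Theta\phi$, where $\Theta:=J_h(\debar_J-J_h\partial_{\beta_h})$ has constant coefficients and differentiates only along $\{\beta_h=0\}$. Therefore $\partial_{\beta_h}^m\phi=\Theta^m\phi$ for all $m$, and the Taylor series of $\phi$ vanishes at each point of the given subset.
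\end{proof}

Let $\A:=A\otimes\rr^{2^\tau}$, with elements $F=\sum_HE_HF_H$, $F_H\in A$. For $H=\{h_1<\ldots<h_m\}$, let $J_H$ be the operator $J_{h_1}\cdots J_{h_m}$, with $J_\emptyset:=1$. We define a linear map $\ev_J:\A\to A$ and an action of $G$ on $\A$ by
\[\ev_JF:=\sum_HJ_HF_H,\qquad(gF)_H:=\Big(\prod_{h\in H}g_h\Big)F_H\,.\]
Note that $\ev_{gJ}F=\ev_J(gF)$.

\begin{definition}[\cite{notion}]
The \emph{$T$-symmetric} sets are the sets $\Omega_D:=\Phi(D\times\torus)$, where $D\subseteq P$ is $G$-invariant. The smallest one containing $\Omega$ is its \emph{$T$-symmetric completion} $\widetilde\Omega$. A \emph{$T$-stem function} is a map $F:D\to\A$ with $F(gp)=gF(p)$ for all $g,p$. It induces the \emph{$T$-function} $f=\I(F)$ on $\Omega_D$ given by $f_J=\ev_JF$. For open $D$, the $T$-regular $T$-functions are called \emph{strongly $T$-regular} and form the space $\sr_T(\Omega_D,A)$.
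\end{definition}

\subsection{Walls and $T$-components}

\begin{definition}
The step $h$ is \emph{long} if $\dim V_h\geq2$, and \emph{short} otherwise. The list $T$ is \emph{reduced} if all steps are long. The \emph{walls} are the subspaces $W_h:=\{x\in M:x^h=0\}$ with $h$ long.

A \emph{leaf} of the open set $\Omega$ is a connected component of one of its slices. The \emph{$T$-components} of $\Omega$ are the classes of the equivalence relation generated by lying on a common leaf. We call $\Omega$ \emph{$T$-connected} if it has exactly one $T$-component. We denote by $\Omega^h$ the union of the $T$-components that meet $W_h$, and by $\Omega^\sharp$ the union of those that meet every wall.
\end{definition}

$T$-connectedness is an analog of connectedness in the slice topology of~\cite{drs}.

\begin{examples}\label{ex:components}
Every $T$-slice domain is $T$-connected, because its slices are connected and share a point. If there is one step and it is long, as for $T=(1,3)$, then the only wall is the mirror and $\Omega^\sharp$ is the union of the leaves that meet it. If $\tau\geq2$, each wall strictly contains the mirror, and distinct slices can meet outside the mirror.
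\end{examples}

\begin{remark}\label{rmk:reduction}
If $h$ is short, then $J_h=\pm v_{t_h}$ and $J_h\partial_{\beta_h}=v_{t_h}\partial_{x_{t_h}}$. By reordering the basis, we can move all such vectors $v_{t_h}$ into the mirror and obtain a reduced list. This changes neither the slices, nor their operators, nor the walls. So it preserves $\reg_T(\Omega,A)$, the $T$-components and $\Omega^\sharp$.
\end{remark}

The next lemma lets us carry information along a $T$-component. The one after it provides counterexamples.

\begin{lemma}\label{lem:saturation}
Let $Z\subseteq\hO$. Assume that, whenever $(p,J)\in Z$, the set $Z$ also contains:
\begin{itemize}
\item[(i)] $(gp,gJ)$, for all $g\in G$;
\item[(ii)] $(q,J)$, for all $q$ in the connected component of $p$ in $D_J$;
\item[(iii)] $(p,J[k,u])$, for all $k$ with $\beta_k=0$ and all $u\in\s_k$.
\end{itemize}
Then $Z=\Phi^{-1}(Y)$, where $Y$ is a union of $T$-components of $\Omega$.
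\end{lemma}

\begin{proof}
Two points in a fiber of $\Phi$ differ by moves of types (i) and (iii). Hence $Z=\Phi^{-1}(Y)$ for $Y:=\Phi(Z)$. By (ii), $Y$ contains every leaf it meets.
\end{proof}

\begin{lemma}\label{lem:indicator}
A function that is constant on each $T$-component is $T$-regular. If a $T$-component $C$ misses the wall $W_h$, then $x^h/\Vert x^h\Vert$ is constant on $C$. In this case, if $f$ is the characteristic function of $C$ and $\Phi(p,J)\in C$, then $u\mapsto f_{J[h,u]}(p)$ is discontinuous at $J_h$.
\end{lemma}

\begin{proof}
In the first statement, each $f_J$ is locally constant. For the second, on a leaf contained in $C\cap\Omega_J$ the continuous map $x^h/\Vert x^h\Vert$ takes values in $\{\pm J_h\}$. So it is constant on each leaf in $C$, hence on $C$. Consequently, $f_{J[h,u]}(p)$ equals $1$ for $u=J_h$ and $0$ for all other $u$ near $J_h$. Since $h$ is long, $J_h$ is not isolated in $\s_h$.
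\end{proof}


\section{Separately affine maps on the torus}\label{sec:affine}

For $u,w,w'\in\s_h$ with $w\neq w'$, we consider the operator
\[\lambda(u,w,w'):=(u-w')(w-w')^{-1}\,.\]
Over $\hh$, these are the coefficients of the two-point formula of~\cite{cgss}. Property 2 below is the mechanism behind the extension formula of that work, see also~\cite[\S3]{beyond}.

\begin{lemma}\label{lem:lambda}
The following properties hold.
\begin{enumerate}
\item $\lambda(u,w,w')+\lambda(u,w',w)=1$.
\item $u\,\lambda(u,w,w')=\lambda(u,w,w')\,w$.
\item $\lambda(u,w,w')$ commutes with the elements of $V_0$ and of $V_k$, for all $k\neq h$.
\end{enumerate}
In particular, $\debar_{J[h,u]}\,\lambda(u,w,w')=\lambda(u,w,w')\,\debar_{J[h,w]}$ for all $J\in\torus$.
\end{lemma}

\begin{proof}
The sum in 1 equals $((u-w')-(u-w))(w-w')^{-1}=1$. Next,
\[u(u-w')=-1-uw'=-(u-w')w'\,.\]
The same identity with $w$ in place of $u$ gives $-w'(w-w')^{-1}=(w-w')^{-1}w$. Together, these prove 2. Finally, $\lambda(u,w,w')$ is a product of two elements of $V_h$, so 3 follows from~\eqref{eq:clifford}.
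\end{proof}

Let $N=N_1\times\ldots\times N_\tau$, where each $N_h\subseteq\s_h$ has at least two points.

\begin{definition}
A map $\varphi:N\to A$ is \emph{$h$-affine} if, for each $J\in N$, there exist $a,b\in A$ such that $\varphi(J[h,u])=a+ub$ for all $u\in N_h$.
\end{definition}

\begin{remark}\label{rmk:affine}
Any two values of $u\mapsto a+ub$ can be prescribed freely and determine $a,b$. The map $\varphi$ is $h$-affine if, and only if,
\begin{equation}\label{eq:twopoint}
\varphi(J[h,u])=\lambda(u,w,w')\,\varphi(J[h,w])+\lambda(u,w',w)\,\varphi(J[h,w'])
\end{equation}
for all $J\in N$ and $u,w,w'\in N_h$ with $w\neq w'$. Indeed, the right-hand side has the form $a+ub$ and agrees with the left-hand side at $u=w$ and $u=w'$. Moreover, $h$-affine maps form a real vector space. It is stable under left multiplication by any $z\in V_k$ with $k\neq h$, because $z(a+ub)=za+u(-zb)$.
\end{remark}

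Take $I,J,K\in\torus$ with $J_h\neq K_h$ for all $h$. Let $(J,K)^H\in\torus$ have $h$th entry $K_h$ if $h\in H$, and $J_h$ otherwise. We set
\[\Lambda_H(I,J,K):=\prod_{h\notin H}\lambda(I_h,J_h,K_h)\prod_{h\in H}\lambda(I_h,K_h,J_h)\,,\]
where the factors commute by Lemma~\ref{lem:lambda}. The next lemma is a local version of the algebraic representation formulas in~\cite{several,theory}, which use $K=-J$.

\begin{lemma}\label{lem:multiaffine}
A map $\varphi:N\to A$ is $h$-affine for all $h$ if, and only if, there exists $F\in\A$ with $\varphi(I)=\ev_IF$ for all $I\in N$. Assume this and fix $J,K\in N$ with $J_h\neq K_h$ for all $h$. Then $F$ is unique, and it is obtained from the $2^\tau$ values $\varphi((J,K)^H)$ by a real linear map that depends only on $J,K$. Moreover,
\begin{equation}\label{eq:multipoint}
\varphi(I)=\sum_H\Lambda_H(I,J,K)\,\varphi((J,K)^H)\qquad\text{for all }I\in N\,.
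\end{equation}
\end{lemma}

\begin{proof}
The map $I\mapsto\ev_IF$ is $h$-affine, because a factor $I_h$ in $I_H$ can be moved to the front at the cost of a sign. Conversely, let $\varphi$ be $h$-affine for all $h$ and write $I=(I_1,I')$. Then $\varphi(I)=a(I')+I_1b(I')$, where necessarily
\[b(I')=(J_1-K_1)^{-1}\big(\varphi(J_1,I')-\varphi(K_1,I')\big),\qquad a(I')=\varphi(J_1,I')-J_1b(I')\,.\]
By Remark~\ref{rmk:affine}, $a$ and $b$ are $h$-affine for all $h\geq2$. The identity $\varphi(I)=\ev_IF$ on $N$ is equivalent to the pair of identities
\[a(I')=\sum_{H\not\ni1}I_HF_H,\qquad b(I')=\sum_{H\not\ni1}I_HF_{H\cup\{1\}}\,.\]
Induction on the number of factors of $N$, starting from the trivial case of no factors, gives existence, uniqueness and the stated linear dependence. Formula~\eqref{eq:multipoint} results from applying~\eqref{eq:twopoint} once in each variable.
\end{proof}

We now transfer the operators $\debar_J$ to $\A$. For $1\leq s\leq t_0$, we define endomorphisms $\gamma_s,\eta_h$ of $\A$ by
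\[\gamma_s(E_Ha):=(-1)^{|H|}E_H(v_sa),\qquad\eta_h(E_Ha):=(-1)^{|\{k\in H:\,k\leq h\}|}E_{H\triangle\{h\}}a\,,\]
where $a\in A$ and $\triangle$ is the symmetric difference. We set
\[\D:=\partial_{x_0}+\sum_{s=1}^{t_0}\gamma_s\partial_{x_s}+\sum_{h=1}^\tau\eta_h\partial_{\beta_h}\,.\]
For $A=\hh$ and $T=(1,3)$, the equation $\D F=0$ is the system found in~\cite[\S4.4]{notion}.

\begin{lemma}\label{lem:D}
We have $\ev_J\D=\debar_J\ev_J$ for all $J\in\torus$. The operator $\D$ is elliptic and its solutions are harmonic, hence real analytic. If $F$ is a solution and $g\in G$, then $p\mapsto gF(gp)$ is a solution.
\end{lemma}

\begin{proof}
By~\eqref{eq:clifford}, $\ev_J\gamma_s=v_s\ev_J$ and $\ev_J\eta_h=J_h\ev_J$, which proves the first claim. By Lemma~\ref{lem:multiaffine}, $\bigcap_J\ker\ev_J=\{0\}$. So~\eqref{eq:clifford} implies that the $\gamma_s$ and the $\eta_h$ all anticommute and have square $-1$. Therefore $(2\partial_{x_0}-\D)\D$ is the Laplacian, and the second claim follows. The third follows from $g\gamma_s=\gamma_sg$ and $g\eta_h=g_h\eta_hg$.
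\end{proof}


\section{Local representation and real analyticity}\label{sec:local}

\subsection{Local representation formula}\label{subsec:local}

In this subsection, $T$ is reduced, $\Omega\subseteq M$ is open and $f\in\reg_T(\Omega,A)$.

\begin{definition}
A \emph{box} is a set $U\times N\subseteq\hO$, where $U$ is a domain in $P$ and $N$ is a product of domains $N_h\subseteq\s_h$. We say that $f$ is \emph{$h$-affine on the box} if $I\mapsto f_I(q)$ is $h$-affine on $N$ for each $q\in U$. A \emph{stem} of $f$ on the box is a map $F:U\to\A$ with $f_I(q)=\ev_IF(q)$ for all $(q,I)\in U\times N$.
\end{definition}

Boxes form a base for the topology of $\hO$.

\begin{lemma}\label{lem:box}
The function $f$ is $h$-affine on the box $U\times N$ in each of the following cases:
\begin{itemize}
\item[(a)] $U$ meets the hyperplane $\{\beta_h=0\}$;
\item[(b)] $f$ is $h$-affine on a box $U'\times N$ with $U'\subseteq U$.
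\end{itemize}
\end{lemma}

\begin{proof}
Fix $J\in N$ and $u,w,w'\in N_h$ with $w\neq w'$. By Remark~\ref{rmk:affine}, we must show that
\[R:=f_{J[h,u]}-\lambda(u,w,w')f_{J[h,w]}-\lambda(u,w',w)f_{J[h,w']}\]
vanishes in $U$. By Lemma~\ref{lem:lambda}, $\debar_{J[h,u]}R=0$. The functions $f_{J[h,u]},f_{J[h,w]},f_{J[h,w']}$ agree where $\beta_h=0$, so $R$ vanishes there by property 1 of the same lemma. In case (a), Lemma~\ref{lem:monogenic} gives $R\equiv0$. In case (b), $R$ is real analytic and vanishes in $U'$, so again $R\equiv0$.
\end{proof}

The key step is that $h$-affinity, which arises at the wall $W_h$, survives a change of slice at any other wall.

\begin{proposition}\label{prop:propagation}
Each point of $\Phi^{-1}(\Omega^h)$ lies in a box on which $f$ is $h$-affine.
\end{proposition}

\begin{proof}
Let $Z$ be the union of all boxes on which $f$ is $h$-affine. By Lemma~\ref{lem:box}(a), $Z$ contains $\Phi^{-1}(\Omega\cap W_h)$. So it suffices to check the hypotheses of Lemma~\ref{lem:saturation}. Let $f$ be $h$-affine on a box $U\times N$ containing $(p,J)$.

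(i) Since $f_{gI}(gq)=f_I(q)$, the function $f$ is $h$-affine on $gU\times gN$.

(ii) Join $p$ to $q$ by a path in $D_J$. By compactness, there is a box $U'\times N'$ such that $U'$ contains the path and $J\in N'\subseteq N$. For a small ball $U''$ around $p$, the function $f$ is $h$-affine on $U''\times N'$. By Lemma~\ref{lem:box}(b), it is $h$-affine on $U'\times N'$, which contains $(q,J)$.

(iii) Assume $\beta_k=0$. The case $k=h$ is covered by Lemma~\ref{lem:box}(a), so let $k\neq h$. The compact set $\{(p,J[k,u]):u\in\s_k\}$ lies in one fiber of $\Phi$, hence in $\hO$. After shrinking $U\times N$ around $(p,J)$, we may thus assume $U\times N'\subseteq\hO$, where $N'$ is obtained from $N$ by replacing $N_k$ with $\s_k$. By Lemma~\ref{lem:box}(a), $f$ is $k$-affine on $U\times N'$. Fix distinct $w,w'\in N_k$. For all $(q,I)\in U\times N'$,
\[f_I(q)=\lambda(I_k,w,w')\,f_{I[k,w]}(q)+\lambda(I_k,w',w)\,f_{I[k,w']}(q)\,.\]
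Since $I[k,w],I[k,w']\in N$, both values of $f$ on the right have the form $a+I_hb$ as functions of $I_h$. The two operators $\lambda$ do not depend on $I_h$ and commute with it. Hence $f$ is $h$-affine on $U\times N'$, which contains all the points $(p,J[k,u])$.
\end{proof}

\begin{theorem}[Local Representation Formula]\label{thm:localformula}
Each point of $\Phi^{-1}(\Omega^\sharp)$ lies in a box on which $f$ has a stem. A stem $F$ on a box $U\times N$ is unique, is real analytic and solves $\D F=0$. On such a box,
\begin{equation}\label{eq:representation}
f_I(p)=\sum_H\Lambda_H(I,J,K)\,f_{(J,K)^H}(p)
\end{equation}
for all $p\in U$ and all $I,J,K\in N$ with $J_h\neq K_h$ for every $h$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:propagation}, $f$ is $h$-affine for all $h$ on a small box around the given point. Lemma~\ref{lem:multiaffine} then gives existence and uniqueness of $F$, as well as~\eqref{eq:representation}. It also expresses $F$ as a fixed linear function of finitely many of the $f_I$, so $F$ is real analytic. Finally, $\ev_I\D F=\debar_If_I=0$ for all $I\in N$, and $\D F=0$ by the uniqueness in Lemma~\ref{lem:multiaffine}.
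\end{proof}

\subsection{Real analyticity and identity principle}

In the rest of this section, $T$ is arbitrary. At the walls, the next proof uses the parity argument familiar from~\cite[Proposition 7]{perotti}.

\begin{theorem}\label{thm:analyticity}
Let $\Omega\subseteq M$ be open. Every $T$-component contained in $\Omega^\sharp$ is open, and every $f\in\reg_T(\Omega,A)$ is real analytic in $\Omega^\sharp$. On the other hand, there is an integer-valued $T$-regular function on $\Omega$ that is discontinuous at each point of $\Omega\setminus\Omega^\sharp$.
\end{theorem}

\begin{proof}
By Remark~\ref{rmk:reduction}, we may assume $T$ reduced. Let $x=\Phi(p,J)\in\Omega^\sharp$, with all $\beta_k\geq0$. We first prove that $f$ is real analytic near $x$. Set
\[L:=\{k:\beta_k=0\},\qquad\Sigma:=\{I\in\torus:I_k=J_k\text{ for all }k\notin L\}\,.\]
The set $\Sigma$ is compact and connected, and $\Phi(p,I)=x$ for all $I\in\Sigma$. By Theorem~\ref{thm:localformula}, $f$ has a stem on a box around each such $(p,I)$. By uniqueness, its germ at $p$ is a locally constant, hence constant, function of $I\in\Sigma$. Cover $\{p\}\times\Sigma$ by finitely many of these boxes. Their stems agree on a small ball $U$ centered at $p$. We thus obtain a stem $F$ on a box $U\times N$ containing $(p,J)$, with $N_k=\s_k$ for all $k\in L$.

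Let $g\in G$ have $g_k=1$ for all $k\notin L$. Then $g$ preserves this box, and $q\mapsto gF(gq)$ is another stem on it, so it equals $F$. Therefore $F_H$ is odd in $\beta_k$ for $k\in L\cap H$ and even in $\beta_k$ for $k\in L\setminus H$. The Taylor expansion at $p$ shows that, near $p$,
\[F_H=\Big(\prod_{k\in L\cap H}\beta_k\Big)\,\Gamma_H\big(\alpha,(\beta_k^2)_{k\in L},(\beta_k)_{k\notin L}\big)\]
for a convergent power series $\Gamma_H$. For $y\in M$ near $x$, set $z_k(y):=y^k$ if $k\in L$ and $z_k(y):=y^k/\Vert y^k\Vert$ if $k\notin L$. Let $z_H(y)$ be the product of the operators $z_k(y)$, $k\in H$, in increasing order of $k$. Every $y$ near $x$ equals $\Phi(q,I)$ with $q=(y^0,\Vert y^1\Vert,\ldots,\Vert y^\tau\Vert)$ near $p$ and $I\in N$. Hence
\[f(y)=\sum_Hz_H(y)\,\Gamma_H\big(y^0,(\Vert y^k\Vert^2)_{k\in L},(\Vert y^k\Vert)_{k\notin L}\big)\,.\]
This is real analytic near $x$, because $x^k\neq0$ for $k\notin L$.

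Applying this to the characteristic function of a $T$-component $C\subseteq\Omega^\sharp$, we see that $C$ is open. So $\Omega^\sharp$ is open, too.

For the last claim, choose maps $\chi_h:\s_h\to\{1,2\}$ with both level sets dense. Define $c_h:=0$ on $\Omega^h$ and $c_h(x):=\chi_h(x^h/\Vert x^h\Vert)$ on $\Omega\setminus\Omega^h$. By Lemma~\ref{lem:indicator}, $c:=\sum_h3^hc_h$ is $T$-regular. Suppose $c$ is continuous at a point $x\notin\Omega^h$. Then $c$ is constant near $x$, and so is its ternary digit $c_h$, which is nonzero at $x$. This forces $\chi_h$ to be constant near $x^h/\Vert x^h\Vert$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:connected}
For a domain $\Omega\subseteq M$, the following are equivalent.
\begin{enumerate}
\item $\Omega$ is $T$-connected.
\item Every $T$-component of $\Omega$ meets every wall.
\item Every $f\in\reg_T(\Omega,A)$ is real analytic.
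\item Every $f\in\reg_T(\Omega,A)$ is continuous.
\item (Identity Principle) If $f\in\reg_T(\Omega,A)$ vanishes on a nonempty relatively open subset of one slice, then $f\equiv0$.
\end{enumerate}
If $T$ is reduced, they are also equivalent to:
\begin{enumerate}
\item[6.] For every $f\in\reg_T(\Omega,A)$, the boxes on which $f$ has a stem cover $\hO$.
\end{enumerate}
\end{theorem}

\begin{proof}
If a $T$-connected $\Omega$ missed a wall $W_h$, then $x^h/\Vert x^h\Vert$ would be constant on the open set $\Omega$ by Lemma~\ref{lem:indicator}, which is impossible. So $1\Rightarrow2$. Theorem~\ref{thm:analyticity} gives $2\Rightarrow3$, and $3\Rightarrow4$ is obvious. Applying 4 or 5 to the characteristic function of $\Omega\setminus C$, where $C$ is a $T$-component, gives $C=\Omega$. So $4\Rightarrow1$ and $5\Rightarrow1$.

To prove $1\Rightarrow5$, let $Z$ be the set of all $(p,J)\in\hO$ such that $f_J$ vanishes near $p$. It is nonempty and satisfies hypothesis (i) of Lemma~\ref{lem:saturation}. It satisfies (ii) because $f_J$ is real analytic. It satisfies (iii) by Lemma~\ref{lem:monogenic}, because $f_{J[k,u]}=f_J$ where $\beta_k=0$. Hence $Z=\hO$.

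Finally, $2\Rightarrow6$ by Theorem~\ref{thm:localformula}. Since $\ev_IF(p)$ is continuous in $I$, Lemma~\ref{lem:indicator} gives $6\Rightarrow2$.
\end{proof}

Combining this with Examples~\ref{ex:components} yields the next statement.

\begin{corollary}
Every $T$-regular function on a $T$-slice domain, symmetric or not, is real analytic. All $(1,3)$-regular functions on a domain $\Omega\subseteq\hh$ are real analytic if, and only if, each connected component of each slice of $\Omega$ meets $\cc$.
\end{corollary}

\subsection{$T$-symmetric domains}

\begin{theorem}[Representation Formula]\label{thm:symmetric}
Let $\Omega=\Omega_D$ be a $T$-symmetric domain. Then $\reg_T(\Omega,A)=\sr_T(\Omega,A)$ if, and only if, $\Omega$ meets every wall. In this case, each $f\in\reg_T(\Omega,A)$ is real analytic and is induced by a unique $T$-stem function $F$, which is real analytic and solves $\D F=0$. Moreover, formula~\eqref{eq:representation} holds for all $p\in D$ and all $I,J,K\in\torus$ with $J_h\neq K_h$ for every $h$.
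\end{theorem}

\begin{proof}
If $\Omega$ misses a wall, then by Lemma~\ref{lem:indicator} the characteristic function of any $T$-component is $T$-regular but is not a $T$-function.

Assume that $\Omega$ meets every wall. The image $D^+$ of $\Omega$ under $x\mapsto(x^0,\Vert x^1\Vert,\ldots,\Vert x^\tau\Vert)$ is a connected subset of $D$, which meets $\{\beta_h=0\}$ for each long $h$. So each set $\Phi(D^+\times\{J\})$ lies in a leaf and meets every wall. These sets cover $\Omega$. Hence $\Omega^\sharp=\Omega$, and $f$ is real analytic by Theorem~\ref{thm:analyticity}.

Fix $p\in D$ and $J\in\torus$, and consider the map $u\mapsto f_{J[h,u]}(p)$ on $\s_h$. If $h$ is long, Proposition~\ref{prop:propagation}, applied to the reduced list of Remark~\ref{rmk:reduction}, shows that this map locally has the form $a+ub$. The pair $(a,b)$ is locally constant on the connected sphere $\s_h$, hence constant. If $h$ is short, the map has this form because $\s_h$ has two points. So $I\mapsto f_I(p)$ is $h$-affine on $\torus$ for all $h$. Lemma~\ref{lem:multiaffine} gives~\eqref{eq:representation} and a unique $F(p)\in\A$ with $f_I(p)=\ev_IF(p)$ for all $I\in\torus$. As in Theorem~\ref{thm:localformula}, $F$ is real analytic and $\D F=0$. Finally, $\ev_IF(gp)=f_{gI}(p)=\ev_I(gF(p))$ for all $I$, so $F$ is a $T$-stem function.
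\end{proof}

Since $\lambda(u,w,-w)=\frac12(1-uw)$, the choice $K=-J$ in~\eqref{eq:representation} recovers the usual formula in terms of a single slice.

\begin{example}
Let $\tau\geq2$; for instance, take $M=A=\oo$ and $T=(0,3,7)$. The $T$-symmetric domain $M\setminus V_0$ misses the mirror but meets every wall. So all $T$-regular functions on it are strongly $T$-regular. They need not extend across the mirror. Indeed, $f(x):=(x-x^0)/\Vert x-x^0\Vert^\tau$ is unbounded near each point of $V_0$, while~\eqref{eq:clifford} gives $\debar_Jf_J=-\tau\Vert\beta\Vert^{-\tau}+\tau\Vert\beta\Vert^{-\tau}=0$.
\end{example}


\section{Global representation}\label{sec:global}

In this section, $\Omega$ is a domain and $T$ is reduced. By Remark~\ref{rmk:reduction}, the latter assumption excludes no function class. For $p\in P$, we set $\torus_p:=\{J\in\torus:(p,J)\in\hO\}$. The completion $\widetilde\Omega$ equals $\Omega_D$, where $D:=\bigcup_JD_J$.

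\subsection{The associated Riemann domain}

\begin{definition}
An equivalence relation $\sim$ on $\hO$ is \emph{admissible} if it only relates pairs with the same first coordinate and has the following properties.
\begin{itemize}
\item[(H1)] If $J,K$ lie in the same connected component of $\torus_p$, then $(p,J)\sim(p,K)$.
\item[(H2)] If $(p,J)\sim(p,K)$ and $p,q$ lie in the same connected component of $D_J\cap D_K$, then $(q,J)\sim(q,K)$.
\end{itemize}
Let $\approx$ be the smallest admissible relation. We call $\Omega$ \emph{$T$-hinged} if it is $T$-connected and $(p,J)\approx(p,K)$ for all $p\in D$ and all $J,K\in\torus_p$.
\end{definition}

The relation $\approx$ exists because equality of first coordinates is admissible, and so is any intersection of admissible relations. The definition involves neither functions nor the product of $A$. We set $X:=\hO/\!\approx$, write $[p,J]$ for the class of $(p,J)$, and define $\pi:X\to D$ by $\pi[p,J]:=p$. Thus, a $T$-connected domain is $T$-hinged exactly when $\pi$ is bijective.

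\begin{lemma}\label{lem:riemann}
The set $X$ is a Hausdorff, second countable, real analytic manifold, for which $\pi$ provides the charts and the maps $\sigma_J:D_J\to X$, $p\mapsto[p,J]$, are open embeddings. It has no compact component. The group $G$ acts on $X$ by the analytic maps $g[p,J]:=[gp,gJ]$.
\end{lemma}

\begin{proof}
By (H2), the set where $\sigma_J=\sigma_K$ is a union of components of $D_J\cap D_K$, hence open. So the sets $\sigma_J(U)$, with $J\in\torus$ and $U\subseteq D_J$ open, are a base for a topology. In this topology $\pi$ maps $\sigma_J(D_J)$ homeomorphically onto $D_J$, and all transition maps are identities.

Points with different images are separated by $\pi$. If $[p,J]\neq[p,K]$ and $U$ is the component of $p$ in $D_J\cap D_K$, then $\sigma_J(U)$ and $\sigma_K(U)$ are disjoint by (H2). So $X$ is Hausdorff. The components of each $\torus_p$ are open, so by (H1) the sets $\sigma_J(D_J)$ with $J$ in a countable dense subset of $\torus$ cover $X$. Hence $X$ is second countable. A compact component would project onto a nonempty compact open subset of $P$, which is impossible.

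Finally, $\torus_{gp}=g\torus_p$ and $D_{gJ}=gD_J$. So $G$ permutes the admissible relations and preserves the smallest one. In the charts, $g$ acts as the linear map $p\mapsto gp$.
\end{proof}

The operator $\D$ acts on maps $X\to\A$ through the charts. Let $\stem(X)$ be the space of real analytic maps $F:X\to\A$ such that $\D F=0$ and $F(g\xi)=gF(\xi)$ for all $g\in G,\xi\in X$.

\begin{theorem}\label{thm:correspondence}
If $\Omega$ is $T$-connected, then the formula
\begin{equation}\label{eq:correspondence}
f_J(p)=\ev_JF([p,J]),\qquad(p,J)\in\hO,
\end{equation}
defines a real linear isomorphism $F\mapsto f$ from $\stem(X)$ onto $\reg_T(\Omega,A)$.
\end{theorem}

\begin{proof}
Let $F\in\stem(X)$. The right-hand side of~\eqref{eq:correspondence} is unchanged when $(p,J)$ is replaced by $(gp,gJ)$. Now assume $\beta_k=0$. By (H1), the class $\xi:=[p,J[k,u]]$ does not depend on $u\in\s_k$. In particular, $\xi$ is fixed by the element of $G$ that changes only the $k$th sign, so $F_H(\xi)=0$ whenever $k\in H$. Hence $\ev_{J[k,u]}F(\xi)$ does not depend on $u$. We have shown that the right-hand side of~\eqref{eq:correspondence} is constant on the fibers of $\Phi$. It thus defines a function $f$, which is $T$-regular by Lemma~\ref{lem:D}.

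If $U\times N$ is a box and $J\in N$, then $\sigma_I=\sigma_J$ on $U$ for all $I\in N$, by (H1). So $F\circ\sigma_J$ is the unique stem of $f$ on that box. Hence $f$ determines $F$.

Conversely, let $f\in\reg_T(\Omega,A)$. By Theorem~\ref{thm:connected}, $f$ has a stem on a box around each $(p,J)\in\hO$. For fixed $J$, these stems glue, by uniqueness, to a real analytic solution $F^J:D_J\to\A$ of $\D F^J=0$. Declare $(p,J)\sim(p,K)$ when $F^J=F^K$ near $p$. This relation satisfies (H1), because the germ of $F^J$ at $p$ is locally constant in $J\in\torus_p$. It satisfies (H2) by analytic continuation. So it contains $\approx$, and $F([p,J]):=F^J(p)$ is a well-defined solution on $X$ satisfying~\eqref{eq:correspondence}. If $F'$ is a stem of $f$ on $U\times N$, then $q\mapsto gF'(gq)$ is a stem on $gU\times gN$. Therefore $F^{gJ}(gp)=gF^J(p)$, and $F\in\stem(X)$.
\end{proof}

\subsection{Global extension and representation formula}

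To separate the sheets of $X$, we rely on the following classical result of Malgrange~\cite{malgrange} and Lax~\cite{lax}, see~\cite[\S3.10]{narasimhan}.

\begin{theorem}[Malgrange--Lax]\label{thm:ml}
Let $Y$ be a connected, noncompact, oriented, second countable real analytic manifold. Let $\mathcal{L}$ be an elliptic linear differential operator with real analytic coefficients between real analytic vector bundles of equal rank over $Y$. Let $U\subseteq Y$ be open and assume that $Y\setminus U$ has no compact connected component. Then every smooth solution of $\mathcal{L}F=0$ on $U$ is a limit, uniformly on compact subsets of $U$, of smooth solutions on $Y$.
\end{theorem}

\begin{lemma}\label{lem:separation}
Let $\xi,\xi'\in X$ be distinct points with $\pi(\xi)=\pi(\xi')=p$, where $\beta_h\neq0$ for all $h$. Then there exists $F\in\stem(X)$ with $F(\xi)=E_\emptyset1$ and $F(\xi')=0$.
\end{lemma}

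\begin{proof}
Only the identity of $G$ fixes $p$, so the orbits $G\xi$ and $G\xi'$ are disjoint. Let $S$ be their union. Let $U$ be a union of open coordinate balls, one around each point of $S$, relatively compact in their charts and with pairwise disjoint closures. Each component $Y$ of $X$ is noncompact, is oriented by $\pi$, and has dimension $t_0+\tau+1\geq2$. So $Y\setminus U$ is connected and noncompact.

By Theorem~\ref{thm:ml}, applied to each $Y$, every locally constant map $U\to\A$ is a limit of solutions of $\D F=0$ on $X$. The restrictions to $S$ of these solutions thus form a dense linear subspace of the finite-dimensional space $\A^S$, that is, the whole space. Pick a solution $F'$ on $X$ that equals $E_\emptyset1$ on $G\xi$ and $0$ on $G\xi'$. By Lemma~\ref{lem:D},
\[F(\zeta):=2^{-\tau}\sum_{g\in G}gF'(g\zeta)\]
belongs to $\stem(X)$. It has the required values, because $G$ fixes $E_\emptyset1$.
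\end{proof}

\begin{theorem}[Global Representation Formula]\label{thm:global}
For a domain $\Omega\subseteq M$, the following are equivalent.
\begin{enumerate}
\item $\Omega$ is $T$-hinged.
\item Every $f\in\reg_T(\Omega,A)$ extends to a strongly $T$-regular function on $\widetilde\Omega$.
\item Every $f\in\reg_T(\Omega,A)$ satisfies~\eqref{eq:representation} whenever $J_h\neq K_h$ for all $h$ and $\torus_p$ contains $I$ and all the points $(J,K)^H$.
\end{enumerate}
The extension in 2 is unique.
\end{theorem}

\begin{proof}
$1\Rightarrow2$. The map $\pi$ is a $G$-equivariant analytic isomorphism of $X$ onto $D$. If $F\in\stem(X)$ corresponds to $f$ in Theorem~\ref{thm:correspondence}, then $\I(F\circ\pi^{-1})$ extends $f$ and is $T$-regular by Lemma~\ref{lem:D}. The extension is unique because stems on boxes are.

$2\Rightarrow3$. Apply Lemma~\ref{lem:multiaffine} to the extension, with $N=\torus$.

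$3\Rightarrow1$. On any box $U\times N$, formula~\eqref{eq:representation} with fixed $J,K\in N$ shows that $f_I(p)$ is continuous in $I$. By Lemma~\ref{lem:indicator}, every $T$-component meets every wall. So $\Omega$ is $T$-connected, by Theorem~\ref{thm:connected}.

Suppose that $[p,I]\neq[p,J]$ for some $I,J\in\torus_p$. By (H2), this remains true if we move $p$ slightly, so we may assume all $\beta_h\neq0$. Lemma~\ref{lem:separation} gives $F\in\stem(X)$ with $F([p,I])=E_\emptyset1$ and $F([p,J])=0$. Let $f$ correspond to $F$. Take a box $U\times N$ around $(p,J)$ and a point $K\in N$ with $K_h\neq J_h$ for all $h$. By (H1), $[p,(J,K)^H]=[p,J]$ for all $H$. So the right-hand side of~\eqref{eq:representation} is $0$, while $f_I(p)=1$. This contradicts 3.
\end{proof}

\begin{corollary}
Properties 2 and 3 of Theorem~\ref{thm:global} hold if $\Omega$ is $T$-connected and $\torus_p$ is connected for all $p\in D$. They also hold if $\Omega$ is star-shaped with respect to a point $\alpha_0$ of the mirror.
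\end{corollary}

\begin{proof}
In the first case, $\Omega$ is $T$-hinged by (H1). In the second, all sets $D_J$ and $D_J\cap D_K$ are star-shaped with respect to $p_0:=(\alpha_0,0)$, and $\torus_{p_0}=\torus$ is connected. So $\Omega$ is a $T$-slice domain, and it is $T$-hinged by (H1) at $p_0$ followed by (H2).
\end{proof}

The next example shows that the failure discovered in~\cite{douren} for slice-regular functions occurs whenever there is a long step.

\begin{example}
Let $\tau\geq1$, let $B$ be the open unit ball of $P$, and let $Q:=\{p\in P:\beta_h>0\text{ for all }h\}$. Choose domains $U_1,U_2\subseteq Q$, each meeting $B$, such that $O:=U_1\cap U_2$ is nonempty and disjoint from $B$. Thin neighborhoods of two non-collinear segments, from a point of $Q\setminus\overline B$ to points of $B\cap Q$, will do. Choose disjoint nonempty open sets $N^1,N^2\subseteq\torus$ and set
\[\Omega:=\Phi(B\times\torus)\cup\Phi(U_1\times N^1)\cup\Phi(U_2\times N^2)\,.\]
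This set is open. Each $D_J$ is the union of $B$ and of the sets $gU_i$ such that $gJ\in N^i$. So $\Omega$ is a $T$-slice domain.

Declare $(p,J)\sim(p,K)$ when both pairs, or neither, lie in $O\times N^1$. Property (H1) holds because $\torus_p=N^1\cup N^2$ for $p\in O$. To check (H2), it suffices to consider $J\in N^1$ and $K\in N^2$. Then $D_J\cap D_K$ is covered by the disjoint open sets $O$ and $B\cup\bigcup_{g\neq1}gQ$, so each of its components lies in $O$ or misses $O$. Hence $\sim$ is admissible, and $\Omega$ is not $T$-hinged. All $T$-regular functions on $\Omega$ are real analytic, but some of them violate~\eqref{eq:representation}.
\end{example}

Lastly, our results describe $T$-regular functions on completely arbitrary open sets.

\begin{remark}
Let $C$ be a $T$-component of an open set $\Omega$. For each $h$ such that $C$ misses $W_h$, let $u_h$ be the constant value of $x^h/\Vert x^h\Vert$ on $C$. Replace each such $V_h$ with $\rr u_h$ and move $u_h$ into the mirror. This gives a hypercomplex subspace $M_C\supseteq C$ with a reduced list $T_C$. The leaves of $\Omega\cap M_C$ are leaves of $\Omega$, with the same operators, and they include all the leaves contained in $C$. So $C$ is a $T_C$-component of $\Omega\cap M_C$ that meets every wall of $T_C$. By Theorem~\ref{thm:analyticity}, $C$ is open in $M_C$, hence a $T_C$-connected domain. Since $T$-regularity is checked leaf by leaf,
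\[\reg_T(\Omega,A)\cong\prod_C\reg_{T_C}(C,A)\,,\]
and Theorem~\ref{thm:correspondence} describes each factor.
\end{remark}


\end{document}
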